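\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\title[Minimal sets and a theorem of An and Weiss]{Minimal sets of diagonalizable groups: an elementary proof of a theorem of An and Weiss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Stab}{\operatorname{Stab}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

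\begin{document}

\begin{abstract}
Let $A$ be a maximal connected $\R$-diagonalizable subgroup of a reductive group $G$. An and Weiss found a condition, involving the kernels of the roots, under which a compact $A$-minimal subset of $G/\Gamma$ is one orbit of the product of $A$ with a compact torus. Their proof uses theorems of Ratner, Dani--Margulis and Prasad--Raghunathan. We give a short proof from Baire's theorem, the inverse function theorem and basic Lie theory, valid for every discrete subgroup $\Gamma$. We also recover their reformulations of a conjecture of Margulis, and shorten the proof of their theorem on stabilizers of minimal sets.
\end{abstract}

\maketitle

\section{Introduction}

When a group $A$ acts on a locally compact space, a nonempty closed invariant set is called \emph{$A$-minimal} if it is the closure of each of its orbits. Every nonempty compact invariant set contains such a set, and two $A$-minimal sets which meet are equal. For actions on homogeneous spaces, one would like to know when the minimal sets are themselves homogeneous.

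We consider this question on $G/\Gamma$, where $G$ is a connected reductive real algebraic group and $\Gamma$ is a discrete subgroup, for a maximal connected $\R$-diagonalizable subgroup $A\subset G$. The \emph{roots} are the nontrivial characters $\alpha:A\to\R_{>0}$ which occur in the adjoint representation on $\fg=\Lie(G)$. We write $A_\alpha=\ker\alpha$.

The motivating example is the space of unimodular lattices in $\R^n$. The following conjecture \cite{Ma2} is open. For $n=3$ it is the dynamical form of a question of Cassels and Swinnerton-Dyer \cite{CaSD} on products of linear forms, and it implies Littlewood's conjecture.

\begin{conj}[Margulis]\label{conj}
For $n\ge3$, every bounded orbit of the group $A$ of positive diagonal matrices in $\SL_n(\R)/\SL_n(\Z)$ is compact.
\end{conj}

An and Weiss \cite{AW} expressed it in terms of minimal sets. (We follow the numbering of the arXiv version of their paper.)

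\begin{thm}[{\cite[Thm.~2]{AW}}]\label{T:equiv}
Fix $n\ge3$. Conjecture \ref{conj} is equivalent to each of the following statements, in which $Y$ ranges over all compact $A$-minimal subsets of $\SL_n(\R)/\SL_n(\Z)$ and $\alpha$ over all roots:
\begin{itemize}
\item[(a)] $Y$ is an $A$-orbit.
\item[(b)] $Y$ is $A_\alpha$-minimal.
\item[(c)] $AY_\alpha=Y$ for every $A_\alpha$-minimal set $Y_\alpha\subset Y$.
\item[(d)] $AY_\alpha=Y$ for some $A_\alpha$-minimal set $Y_\alpha\subset Y$.
\end{itemize}
\end{thm}

On other homogeneous spaces the analogue of the conjecture can fail. Rees found an example on a compact quotient of $\SL_3(\R)$ (see \cite[\S5]{LW}), and Wang and Wei \cite{WW} recently found examples on $\mathrm{Sp}_{2m}(\R)/\mathrm{Sp}_{2m}(\Z)$, $m\ge2$. The main theorem of \cite{AW} says that the implication from (d) to (a) nevertheless holds in general, up to a compact torus. Our purpose is to give an elementary proof of it. The theorem is stated in \cite{AW} for lattices, but we will only need $\Gamma$ to be discrete.

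\begin{thm}[{cf.\ \cite[Thm.~3]{AW}}]\label{T:main}
Let $A$ be a maximal connected $\R$-diagonalizable subgroup of a connected reductive real algebraic group $G$, and let $\Gamma\subset G$ be a discrete subgroup. Let $Y\subset G/\Gamma$ be compact and $A$-minimal, and assume that for each root $\alpha$ one can write $Y=AY_\alpha$ with $Y_\alpha$ an $A_\alpha$-minimal set. Then $Y$ is a single orbit of $AT$, for some compact torus $T\subset Z_G(A)$.
\end{thm}

For $\R$-split $G$ the torus $T$ is trivial. Conversely, an $A$-orbit is covered by the $A$-translates of any of its nonempty subsets. This gives:

\begin{cor}[{cf.\ \cite[Cor.~4]{AW}}]\label{cor}
Let $G$ be $\R$-split and let $Y\subset G/\Gamma$ be compact and $A$-minimal. Then, for this $Y$, conditions {\rm(a)}, {\rm(c)} and {\rm(d)} above are equivalent, the last two being required for all roots.
\end{cor}

Write $\Stab_G(Y)=\{g\in G:gY=Y\}$, and let $H^0$ be the identity component of a Lie group $H$. An and Weiss deduce Theorem \ref{T:main} from the following result.

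\begin{thm}[{\cite[Thm.~5]{AW}}]\label{T:stab}
If $\Gamma$ is a lattice, then every compact $A$-minimal set $Y\subset G/\Gamma$ satisfies $\Stab_G(Y)^0\subset Z_G(A)$. In particular, no nontrivial connected unipotent subgroup of $G$ preserves $Y$.
\end{thm}

Most of their work goes into Theorem \ref{T:stab}. It uses Ratner's theorems \cite{Ra}, a discreteness theorem of Dani and Margulis \cite{DM}, the compact Cartan orbits of Prasad and Raghunathan \cite{PR}, and an induction on $\dim G$ based on the structure theory of lattices. Auslander's theorem \cite[Thm.~8.24]{Rag} is then used to show that $T$ is abelian. We know of no other proof of Theorem \ref{T:main} in the literature.

Our proof of Theorem \ref{T:main} is contained in \S\ref{S:main}, which can be read on its own. It uses neither Theorem \ref{T:stab} nor any of the results just listed. In \cite{AW}, nearby points of $Y$ are compared modulo $Z_G(A)$. A nontrivial displacement yields a unipotent subgroup of $\Stab_G(Y)$, which must then be excluded while the shape of $Y$ is still unknown. We compare nearby points modulo $\Stab_G(Y)$ itself. A nontrivial displacement now yields a nonzero vector which is both tangent and transverse to the stabilizer, and this is absurd. So $Y$ is homogeneous. We can therefore close up a recurrent orbit \emph{inside $Y$}, and minimality then forces $\Stab_G(Y)^0$ to be abelian.

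Several ingredients are borrowed. Lemmas \ref{L:expand} and \ref{L:root} are condensed from the elementary arguments of \cite[\S4]{AW} (see also \cite[\S4]{LW}), and we prove them in full. The study of a minimal set through the small elements which move one of its points to another goes back to Margulis' work on the Oppenheim conjecture \cite{Ma1}. The closing argument is a form of Anosov's closing lemma, and is related to the construction of compact Cartan orbits by Selberg, Mostow, and Prasad and Raghunathan (see \cite{PR}). Our contribution is to establish homogeneity first, after which these tools suffice.

In \S\ref{S:stab} we show that the same closing argument gives a short proof of Theorem \ref{T:stab}. There, and only there, we use Ratner's orbit closure theorem.

\section{The conjecture on the space of lattices}\label{S:lattices}

In this section we derive Theorem \ref{T:equiv} from the results of \S\ref{S:main}. Here $G/\Gamma=\SL_n(\R)/\SL_n(\Z)$ with $n\ge3$. The roots are $a\mapsto a_i/a_j$, with root spaces $\R E_{ij}$. A vector with a vanishing coordinate can be made arbitrarily short by $A$, so Mahler's criterion gives:
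\begin{itemize}
\item[$(*)$] In a lattice with bounded $A$-orbit, no nonzero vector has a vanishing coordinate.
\end{itemize}
The next fact is known; see \cite[Step 6.1]{LW}.

\begin{prop}\label{P:dense}
If $Ay$ is compact and $\Lambda$ is the stabilizer of $y$ in $A$, then $\alpha(\Lambda)$ is dense in $\R_{>0}$ for every root $\alpha$.
\end{prop}

\begin{proof}
The group $\Lambda$ is a lattice in $A$, so it has rank $n-1$. Let $V\subset\R^n$ be the $\Q$-span of the lattice $y$, and let $K$ be the finite-dimensional $\Q$-algebra of real diagonal matrices mapping $V$ into itself. By $(*)$, a nonzero element of $K$ has no zero diagonal entry. Hence $K$ is a field, and $[K:\Q]\le\dim_\Q V=n$. The elements of $\Lambda$ are algebraic units of $K$.

Let $\alpha(a)=a_i/a_j$. The elements of $K$ with equal $i$th and $j$th entries form a subfield. It is proper because $\Lambda\not\subset A_\alpha$, so it has degree at most $n/2$. By Dirichlet's unit theorem, $\Lambda\cap A_\alpha$ has rank at most $n/2-1$. Thus $\alpha(\Lambda)$ has rank at least $n/2>1$, and is dense.
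\end{proof}

\begin{proof}[Proof of Theorem \ref{T:equiv}]
The implications Conjecture \ref{conj} $\Rightarrow$ (a) and (b) $\Rightarrow$ (c) $\Rightarrow$ (d) are clear, and (d) $\Rightarrow$ (a) is part of Corollary \ref{cor}.

\medskip
(a) $\Rightarrow$ (b): By Proposition \ref{P:dense}, $A_\alpha\Lambda$ is dense in $A$.

\medskip
(a) $\Rightarrow$ Conjecture \ref{conj}: We use the isolation argument of \cite{CaSD}. Suppose that $X=\overline{Ax}$ is compact. By (a) it contains a compact orbit $Ay$. If $x\notin Ay$, then $Ax$ contains points $\exp(w_k)y$ with $w_k\to0$ and $w_k$ not diagonal. Apply to them the elements of $A$ given by Lemma \ref{L:expand} below. Along a subsequence we obtain a limit $\exp(cE_{ij})y'\in X$, with $c\ne0$, $i\ne j$ and $y'\in Ay$. Applying $\Lambda$, which fixes $y'$, and using Proposition \ref{P:dense}, we get $\exp(tcE_{ij})y'\in X$ for all $t>0$. The lattice $y'$ meets every open orthant, so it has a vector $\xi$ for which $t=-\xi_i/(c\xi_j)$ is defined and positive. The $i$th coordinate of $\exp(tcE_{ij})\xi$ vanishes, contrary to $(*)$.
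\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:main}

Let $\fa=\Lie(A)$, let $\fz=\Lie(Z_G(A))$, and let $\fu_\alpha$ be the root space of $\alpha$. From the structure theory of $G$ we need only that
$$\fg=\fz\oplus\bigoplus_\alpha\fu_\alpha,\qquad Z_G(A)^0=A\times M\ \text{ with $M$ compact}.$$
Let $\fu_{[\alpha]}$ be the sum of the root spaces of all roots of the form $\alpha^c$, $c>0$. It is centralized by $A_\alpha$. We will also use two standard facts about a closed subgroup $H\subset G$. The first is part of the closed subgroup theorem, and the second follows from Baire's theorem.
\begin{itemize}
\item[(F1)] Every sufficiently small $v\in\fg$ with $\exp v\in H$ lies in $\Lie(H)$.
\item[(F2)] If an orbit $Hy\subset G/\Gamma$ is compact, then the orbit map $H\to Hy$ is open.
\end{itemize}

From now on $Y\subset G/\Gamma$ is a compact $A$-minimal set, and
$$S=\Stab_G(Y),\qquad \fs=\Lie(S),\qquad R=\{g\in G:gY\cap Y\ne\emptyset\}.$$
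The group $S$ is closed and contains $A$. The set $R$ is closed because $Y$ is compact, and $SRS=R$. The first two lemmas will show that $Y$ is homogeneous under the hypothesis of Theorem \ref{T:main}.

\begin{lem}\label{L:expand}
Let $w_n\in\fg\smallsetminus\fz$ with $w_n\to0$. Then there are $a_n\in A$ and a root $\beta$ such that a subsequence of $\Ad(a_n)w_n$ converges to a nonzero vector of $\fu_{[\beta]}$.
\end{lem}

\begin{proof}
Fix an inner product on $\fg$, and define $h_\alpha\in\fa$ by $\alpha(\exp h)=e^{\langle h_\alpha,h\rangle}$ for $h\in\fa$. Let $w_{n,\alpha}$ be the component of $w_n$ in $\fu_\alpha$, and define $t_n\in\R$ by
$$\max_\alpha\ e^{t_n|h_\alpha|}\,|w_{n,\alpha}|=1.$$
Then $t_n\to+\infty$. Pass to a subsequence along which the maximum is attained at a fixed root $\beta$, and put $h=h_\beta/|h_\beta|$ and $a_n=\exp(t_nh)$. The $\fz$-component of $\Ad(a_n)w_n$ tends to $0$, and its $\fu_\beta$-component has norm $1$. Its $\fu_\alpha$-component has norm at most $e^{t_n(\langle h_\alpha,h\rangle-|h_\alpha|)}$. By the Cauchy--Schwarz inequality this is at most $1$, and it tends to $0$ unless $h_\alpha$ is a positive multiple of $h_\beta$. So any convergent subsequence will do.
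\end{proof}

\begin{lem}\label{L:root}
Suppose that $Y=AY_\alpha$ with $Y_\alpha$ an $A_\alpha$-minimal set. If $v\in\fu_{[\alpha]}$ and $\exp v\in R$, then $v\in\fs$.
\end{lem}

\begin{proof}
The sets $aY_\alpha$, $a\in A$, are $A_\alpha$-minimal and cover $Y$, so $Y$ has no other $A_\alpha$-minimal subsets. By Baire's theorem there is a compact $C\subset A$ such that $CY_\alpha$ has nonempty interior in $Y$. Since $Y$ is compact and minimal, finitely many $A$-translates of this interior cover $Y$. Enlarging $C$, we may thus assume that $Y=CY_\alpha$. Take $a\in A$ with $\alpha(a)>\max_C\alpha$. Then $aY_\alpha$ meets, and hence equals, $cY_\alpha$ for some $c\in C$. The element $b=ca^{-1}$ has $\alpha(b)<1$ and preserves every $A_\alpha$-minimal subset of $Y$.

Since $u=\exp v$ commutes with $A_\alpha$, the nonempty compact set $Y\cap u^{-1}Y$ contains an $A_\alpha$-minimal set $Y'$. Both $Y'$ and $uY'$ are $A_\alpha$-minimal subsets of $Y$, so both are preserved by $b$. Therefore
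$$u_k=b^kub^{-k}=\exp(\Ad(b)^kv)\quad\text{satisfies}\quad u_kY'=uY'.$$
As $k\to\infty$ we have $\Ad(b)^kv\to0$. It follows that $Y'\subset uY'$, and so $Y'=uY'$. Thus every $u_k$ lies in the closed group $\Stab_G(Y')$.

By (F1), the Lie algebra $\fs'$ of this group contains $\Ad(b)^kv$ for large $k$. Since $\fs'$ is $\Ad(b)$-invariant, it contains $v$. It also contains the root components of $v$, as they belong to distinct eigenvalues of $\Ad(b)$. Hence $\Ad(A)v\subset\fs'$. This means that $\exp(\R v)$ preserves each of the sets $aY'$, $a\in A$, whose union is $Y$.
\end{proof}

The next two lemmas will determine the stabilizer. They hold for every compact $A$-minimal set $Y$.

\begin{lem}\label{L:central}
If $z\in Z_G(A)$ fixes a point $y\in Y$, then $z$ commutes with $S^0$.
\end{lem}

\begin{proof}
The element $z$ fixes every point of $Ay$, and hence of $Y$. So the connected set $\{s^{-1}zs:s\in S^0\}$ lies in the stabilizer of $y$, which is discrete.
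\end{proof}

\begin{lem}\label{L:closing}
Let $L\subset S$ be a closed connected subgroup with a compact orbit in $Y$, and let $\fl=\Lie(L)$. Suppose that for some $a\in A\cap L$, all $\Ad(a)$-fixed vectors of $\fl$ lie in $\fz$. Then $L\subset Z_G(A)$.
\end{lem}

\begin{proof}
Write $\fl=\fl^-\oplus\fl^0\oplus\fl^+$, where the eigenvalues of $\Ad(a)$ on the three summands are respectively less than, equal to, and greater than $1$. By assumption $\fl^0\subset\fz$. By Birkhoff's recurrence theorem, the compact $L$-orbit has a point $y$ with $a^{k_n}y\to y$ for some integers $k_n\to+\infty$. By (F2), there are $s_n\in L$ with
$$s_na^{k_n}y=y,\qquad s_n\to e.$$
We will conjugate $s_na^{k_n}$ into $Z_G(A)$ by an element of $L$.

For $P\in\End(\fl^+)$, $Q\in\End(\fl^-)$ and $v=v^-+v^0+v^+\in\fl$, put
$$F(P,Q,v)=\exp(v^-+Pv^+)\,\exp(v^0)\,\exp(-Qv^--v^+)\in L.$$
The derivative of $F(0,0,\cdot)$ at $0$ is the invertible map $v\mapsto v^-+v^0-v^+$. So $(P,Q,v)\mapsto(P,Q,F(P,Q,v))$ is a diffeomorphism from a neighborhood of $(0,0,0)$ onto a neighborhood of $(0,0,e)$. The operators
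$$P_n=\Ad(a^{-k_n})|_{\fl^+},\qquad Q_n=\Ad(a^{k_n})|_{\fl^-}$$
tend to $0$. Hence for large $n$ we have $s_n=F(P_n,Q_n,v_n)$, with $v_n\to0$. If $g_n=\exp(v_n^-+P_nv_n^+)$ denotes the first factor of this product, then the third factor is $a^{k_n}g_n^{-1}a^{-k_n}$. Therefore
$$s_na^{k_n}=g_nz_ng_n^{-1},\qquad\text{where }\ z_n=\exp(v_n^0)\,a^{k_n}\in Z_G(A).$$

Now $z_n$ fixes the point $g_n^{-1}y\in Y$, so it commutes with $L$ by Lemma \ref{L:central}. It follows that
$$\Ad(a)^{k_n}|_{\fl}=\Ad(\exp(-v_n^0))|_{\fl}\longrightarrow\mathrm{id}.$$
This forces $\fl^-=\fl^+=0$, and so $\fl\subset\fz$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
\textbf{Step 1.} We show that $Y$ is one $S^0$-orbit. Since $\Ad(A)$ is diagonalizable and preserves $\fs$, we can write $\fg=\fw\oplus\fs$ with $\fw$ invariant under $\Ad(A)$. The set
$$W=\{w\in\fw:\exp w\in R\}$$
is closed and $\Ad(A)$-invariant. We claim that $0$ is an isolated point of $W$.

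Suppose that $w_n\in W\smallsetminus\{0\}$ and $w_n\to0$. If $w_n\in\fz$, then $\exp(w_n)Y$ is an $A$-minimal set meeting $Y$, so $\exp w_n\in S$. For large $n$ this is impossible by (F1). Hence Lemma \ref{L:expand} applies, and gives a nonzero $v\in W\cap\fu_{[\beta]}$ for some root $\beta$. By Lemma \ref{L:root}, $v\in\fs$. This contradicts $\fw\cap\fs=0$ and proves the claim.

Every $g\in G$ near $e$ has the form $\exp(w)s$, with $w\in\fw$ small and $s\in S^0$. If $g\in R$, then $w\in W$, and so $w=0$. Thus $R\cap\Omega\subset S^0$ for some neighborhood $\Omega$ of $e$, and consequently $Y\cap\Omega y\subset S^0y$ for all $y\in Y$. The $S^0$-orbits in $Y$ are therefore open in $Y$, and hence also closed. They are $A$-invariant, so by minimality there is only one.

\medskip
\textbf{Step 2.} We identify $S^0$. By Step 1, Lemma \ref{L:closing} applies to $L=S^0$ and any $a\in A\smallsetminus\bigcup_\alpha A_\alpha$. It gives $A\subset S^0\subset A\times M$. Hence $S^0=A\times T$, where $T=S^0\cap M$ is compact and connected.

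Let $\Lambda$ be the stabilizer in $S^0$ of a point $y\in Y$. Both $A$ and, by Lemma \ref{L:central}, $\Lambda$ are central in $S^0$. Since $Ay$ is dense in $Y=S^0y$, (F2) shows that $A\Lambda$ is dense in $S^0$. So $S^0$ is abelian, $T$ is a torus, and $Y=ATy$.
\end{proof}

\section{Proof of Theorem \ref{T:stab}}\label{S:stab}

We keep the notation of \S\ref{S:main}, but make no assumption on the groups $A_\alpha$. The compact orbit needed in Lemma \ref{L:closing} will now come from Ratner's theorem \cite{Ra}: \emph{if $\Gamma$ is a lattice in a connected Lie group $G$, and $H\subset G$ is generated by $\Ad$-unipotent one-parameter subgroups, then for each $y\in G/\Gamma$ there is a closed connected subgroup $L\supset H$ with $\overline{Hy}=Ly$.}

Steps 1 and 2 below are substitutes for parts of \cite[Prop.~8]{AW}. Step 3 uses the fact that a Borel subgroup of $\SL_2(\R)$ is epimorphic, in the spirit of Mozes \cite{Mo} and of Shah and Weiss \cite{SW}.

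\begin{proof}[Proof of Theorem \ref{T:stab}]
Put $\fs_\alpha=\fs\cap\fu_\alpha$. We will show that all $\fs_\alpha$ vanish. Since $\fs$ is $\Ad(A)$-invariant, this gives $S^0\subset A\times M$, a group without nontrivial unipotent elements.

Fix $y\in Y$, and apply Ratner's theorem to the subgroup of $S$ generated by the sets $\exp\fs_\alpha$. We obtain a closed connected group $L$ such that $Ly$ is a compact subset of $Y$ and $\fl=\Lie(L)$ contains every $\fs_\alpha$.

\medskip
\textbf{Step 1.} We show that $L\subset S$ and
\begin{equation}\label{E:l}
\fl=(\fl\cap\fz)\oplus\bigoplus_\alpha\fs_\alpha.
\end{equation}
First observe that if a subgroup $N$ is normalized by $A$ and has an orbit $Ny'\subset Y$, then $N\subset S$. Indeed, $NAy'=ANy'\subset Y$, and $Ay'$ is dense in $Y$.

Suppose that some $v\in\fl$ has a root component outside $\fs$. After subtracting the root components which lie in $\fs$, we may assume that none of its nonzero root components $v_\alpha$ lies in $\fs$. Choose $a\in A$ at which the roots take distinct values, with $\alpha(a)>1$ for some $\alpha$ such that $v_\alpha\ne0$. Among these roots take the one with $\alpha(a)$ largest. Then $\alpha(a)^{-k}\Ad(a)^kv\to v_\alpha$ as $k\to\infty$. Since
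$$\exp(\R\Ad(a)^kv)\,a^ky=a^k\exp(\R v)\,y\subset Y,$$
we get $\exp(\R v_\alpha)y'\subset Y$ for any subsequential limit $y'$ of $a^ky$. By the observation, $v_\alpha\in\fs$, a contradiction. This proves \eqref{E:l}. In particular $A$ normalizes $L$, and the observation gives $L\subset S$.

\medskip
\textbf{Step 2.} We show that the character $\chi(a)=\det\Ad(a)|_{\fl}$ of $A$ is trivial. The stabilizer $\Lambda$ of $y$ in $L$ is a cocompact lattice in $L$. The stabilizer of $ay$ in $L$ is $a\Lambda a^{-1}$, whose covolume is $\chi(a)$ times that of $\Lambda$. Since $Y$ is compact, there is a neighborhood of $e$ in $L$ on which all the maps $g\mapsto gy'$, $y'\in Y$, are injective. So these covolumes are bounded away from $0$, and $\chi=1$.

\medskip
\textbf{Step 3.} Let $0\ne v\in\fs_\alpha$. Like any nonzero root vector, $v$ belongs to an $\mathfrak{sl}_2$-triple $(v,h,v')$ with $h=[v,v']\in\fa$ and $[h,v]=2v$; see \cite[Prop.~6.52]{Kn}. Let $d=\dim\fl$, and let $p$ span the line $\bigwedge^d\fl\subset\bigwedge^d\fg$. Then $h$ annihilates $p$ by Step 2, and $v$ annihilates $p$ because $\operatorname{ad}v$ is nilpotent and preserves $\fl$. So $p$ is a highest weight vector of weight zero, and $v'$ annihilates it too. This means that $[v',\fl]\subset\fl$, and hence $h\in\fl$.

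Thus every root $\alpha$ with $\fs_\alpha\ne0$ is nontrivial on $\exp(\fa\cap\fl)$. Choose $a\in\exp(\fa\cap\fl)$ outside the kernels of these finitely many roots. By \eqref{E:l}, Lemma \ref{L:closing} applies to $L$ and $a$. It gives $\fl\subset\fz$, so all $\fs_\alpha$ vanish.
\end{proof}

\end{document}
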